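\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\St}{St}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}

\title{Continuously homogeneous hereditarily indecomposable continua need not be homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A continuum is continuously homogeneous if each of its points can be sent to any other by a continuous self-surjection. We construct a hereditarily indecomposable continuum that is continuously homogeneous but not homogeneous, which answers a question of Lewis. We also strengthen the theorem of Boro\'nski, Prier, Smith and Sturm that such continua are tree-like: a hereditarily indecomposable continuum that is not tree-like is not even a continuous image of a continuously homogeneous continuum. Along the way we show that every nondegenerate hereditarily indecomposable continuous image of the pseudo-arc is a pseudo-arc.
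\end{abstract}

\section{Introduction}
By a \emph{continuum} we mean a compact connected metric space, and by a \emph{map} a continuous function. A continuum $X$ is \emph{homogeneous} if its homeomorphisms act transitively, and \emph{continuously homogeneous} if every point can be sent to every other by a map of $X$ onto $X$. It is \emph{hereditarily indecomposable} if any two subcontinua that meet are nested. It is \emph{tree-like} (\emph{arc-like}) if it admits maps to trees (arcs) with arbitrarily small fibers. The \emph{pseudo-arc} is the unique nondegenerate hereditarily indecomposable arc-like continuum, and Bing \cite{Bing48} proved that it is homogeneous. Our subject is the following problem of Lewis (see \cite[Question 1]{BPSS}).

\begin{question}\label{lewis}
Can a hereditarily indecomposable continuum be continuously homogeneous without being homogeneous?
\end{question}

Earlier work has ruled out candidates. Rogers \cite{Rogers} proved that a hereditarily indecomposable continuum which is not tree-like is not homogeneous. Sturm \cite{Sturm} showed that the pseudo-circle and the pseudo-solenoids fail to be continuously homogeneous as well. Boro\'nski, Prier, Smith and Sturm \cite{BPSS} then stated this for all hereditarily indecomposable continua that are not tree-like, which left the tree-like case open. We show that the answer to Question \ref{lewis} is yes.

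\begin{theorem}\label{main}
There is a continuously homogeneous hereditarily indecomposable continuum that is not homogeneous. There is also a nondegenerate continuously homogeneous hereditarily indecomposable continuum that contains no pseudo-arc.
\end{theorem}

Thus ``tree-like'' cannot be replaced by ``arc-like'' in the theorem of \cite{BPSS}. Its hypothesis, however, can be weakened considerably.

\begin{theorem}\label{tree}
Suppose $X$ is a hereditarily indecomposable continuum that is not tree-like. Then $X$ has a nondegenerate subcontinuum $K$ such that, for every continuum $W$ and every $w\in W$, the set
$$K\cap\{f(w): f \text{ is a map of $W$ onto } X\}$$
is meager in $K$. Consequently $X$ is not a continuous image of a continuously homogeneous continuum, and $X$ contains a Cantor set no point of which is sent to another by a map of $X$ onto $X$.
\end{theorem}

For self-maps of the pseudo-circle and of pseudo-solenoids, the meagerness and the Cantor set were recently obtained by Boro\'nski \cite{Bor}. Like that paper, we compare the growth of subcontinua in a covering space. The arguments of \cite{Bor,BPSS} start from an essential map to the circle. We use maps to arbitrary graphs, since a curve that is not tree-like may have no essential map to the circle \cite{CC}. Our proofs do not rely on either paper.

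Every nondegenerate hereditarily indecomposable continuum maps onto the pseudo-arc \cite{Bellamy}. Hence all hereditarily indecomposable images of the pseudo-arc are continuously homogeneous, and it is natural to look among them for an answer to Question \ref{lewis}. Whether they are all pseudo-arcs is asked in \cite{HO}; see \cite{Minc} for a related partial result. A lemma needed for Theorem \ref{main} settles this too.

\begin{theorem}\label{weak}
Every nondegenerate hereditarily indecomposable continuous image of an arc-like continuum is a pseudo-arc.
\end{theorem}

Theorems \ref{tree} and \ref{weak} are proved in Section \ref{hi}. In Section \ref{products} we construct a space $\Omega$ with a distinguished family of subcontinua, called cylinders. No arc-like continuum maps onto $\Omega$ so that subcontinua go onto cylinders. In Section \ref{cuts} we modify spaces of this kind so that only cylinders survive in an inverse limit, which is then hereditarily indecomposable. In Section \ref{criterion} we lift maps through these modifications, with a prescribed value at one point, and prove Theorem \ref{main}.

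Several ideas are borrowed. The space $\Omega$ is a topological analogue of the continuous products of Tsirelson and Vershik \cite{TV}. Its defining equation combines the orthogonal moves of vector balancing games \cite{Spencer} with the device of Cole and Vishkin \cite{CV} of telling two words apart by a position at which they differ. Our hereditary families are the bisimulations of modal logic, and Lemma \ref{sign} is a variant of lifting through simple folds \cite{HO}.

\section{Hereditarily indecomposable continua}\label{hi}
We write $d$ both for a metric and for its Hausdorff metric, and $C(Z)$ for the hyperspace of subcontinua of $Z$. We use order arcs, Whitney maps and boundary bumping \cite{IN,Nadler}, together with the following facts.
\begin{itemize}
\item[(F1)] If $f$ maps a continuum onto a hereditarily indecomposable continuum $X$ and $K\in C(X)$, then each component of $f^{-1}(K)$ maps onto $K$ \cite{Cook}.
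\item[(F2)] If $f$ maps a continuum onto an interval, then each closed subinterval is the image of a subcontinuum \cite{Nadler}.
\item[(F3)] Monotone surjections preserve hereditary indecomposability, and also arc-likeness \cite{Bing51}.
\item[(F4)] Every continuum is a continuous image of a hereditarily indecomposable one \cite{MT}.
\item[(F5)] If no component of a compact metric space $E$ meets both of two closed sets, then $E$ splits into two disjoint closed sets, one containing each \cite{Nadler}.
\end{itemize}

Let $Z$ be a nondegenerate hereditarily indecomposable continuum, and $\mu$ a Whitney map with $\mu(Z)=1$. For $z\in Z$ and $s\in[0,1]$ there is exactly one continuum $Z_s(z)\ni z$ with $\mu(Z_s(z))=s$, and it depends continuously on $(z,s)$. A \emph{level} of $Z$ is a compact family $\cD\subset C(Z)$ of nondegenerate continua that partitions $Z$. The member of $\cD$ containing $z$ depends continuously on $z$. Every subcontinuum of $Z$ is contained in a member of $\cD$ or is a union of members.

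Let $\cQ$ be a compact family of continua. A closed set $\cR\subset\cQ\times\cQ$ is \emph{hereditary} if, whenever $(K,L)\in\cR$ and $K\supset K'\in\cQ$, there is $L'\subset L$ with $(K',L')\in\cR$, and the same holds with the coordinates exchanged.

\begin{lemma}\label{fixed}
Suppose $P$ is arc-like, and $\cR\subset C(P)\times C(P)$ is hereditary and contains a pair of nested continua. Then $(\{x\},\{x\})\in\cR$ for some $x\in P$.
\end{lemma}
\begin{proof}
Let $\pi:P\to[0,1]$ have fibers of diameter less than $\epsilon$, and let $\delta>0$. By (F2), the pairs $(\pi(K),\pi(L))$ with $(K,L)\in\cR$ form a hereditary family of pairs of intervals. Call such a pair \emph{close} if one of its intervals lies in the closed $\delta$-neighborhood of the other. The close pairs form a nonempty compact set. Choose one, $(J,J')$, of least total length, say with $J$ in the $\delta$-neighborhood of $J'$.

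Suppose $J$ meets $J'$ and $J'\not\subset J$. Then $J$ lies in the $\delta$-neighborhood of $J\cap J'$, so shrinking $J'$ to $J\cap J'$ gives a shorter close pair. Suppose next that $J'\subset J$ and $J$ is nondegenerate. Then removing a piece of length at most $\delta$ from an end of $J$ gives a shorter close pair. So either $J\cap J'=\emptyset$, or $J=J'$ is a point. In both cases $J\subset[s-\delta,s+\delta]$ for some $s\in J'$.

Using heredity twice, we get $(\{x\},\{y\})\in\cR$ with $\pi(y)=s$ and $|\pi(x)-s|\le\delta$. Now let $\delta\to0$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}(of Theorem \ref{weak})
Let $f$ map an arc-like continuum $P$ onto a nondegenerate hereditarily indecomposable continuum $X$. By \cite[Theorem 1]{HO}, $X$ is a pseudo-arc provided it has span zero. This means that any two maps $p,q$ of a continuum $A$ into $X$ with $q(A)\subset p(A)$ agree at some point. Given such maps, let $\cR$ consist of the pairs $(K,L)\in C(P)\times C(P)$ such that $f(K)=p(D)$ and $f(L)=q(D)$ for some $D\in C(A)$. This set is closed, and by (F1) it contains a nested pair.

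Let $K,L,D$ be as above and $K'\in C(K)$. By (F1) there is $D'\in C(D)$ with $p(D')=f(K')$, and then $L'\in C(L)$ with $f(L')=q(D')$. By symmetry $\cR$ is hereditary. Lemma \ref{fixed} gives $x$ and $D$ with $p(D)=\{f(x)\}=q(D)$.
\end{proof}

\begin{proof}(of Theorem \ref{tree})
A map to a connected graph is inessential exactly when it lifts to the universal cover. If it is inessential on a compact set, it is inessential on a neighborhood of that set. Hence it is inessential on a compact set as soon as it is inessential on each component.

If $\dim X=1$, then $X$ has an essential map to a finite graph by \cite{CC}. If $\dim X\ge2$, some map of a closed subset of $X$ to the circle does not extend over $X$, and is therefore essential. In either case, by Zorn's lemma, there are a subcontinuum $K$ and an essential map $g:K\to G$ to a finite connected simplicial graph that is inessential on all proper subcontinua of $K$. Give the edges of $G$ length $1$.

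For a proper subcontinuum $L\subset K$ let $g_L$ be a lift of $g|L$ to the universal covering tree. Let $D(L)$ be the diameter of the subtree $g_L(L)$, and $m_L$ the midpoint of a longest arc in it. For every point $v$ of the tree,
\begin{equation}\label{center}
\max_{x\in L}d(v,g_L(x))=d(v,m_L)+D(L)/2 .
\end{equation}
Denote this number by $e(y,L)$ when $v=g_L(y)$. The numbers $D(L)$, $e(y,L)$ and the image of $m_L$ in $G$ do not depend on the lift, and they vary continuously. For $y\in L\subset L'$ and compatible lifts, (\ref{center}) gives
\begin{equation}\label{growth}
d(m_L,m_{L'})\le \tfrac12(D(L')-D(L)),\qquad 0\le e(y,L')-e(y,L)\le D(L')-D(L).
\end{equation}

\begin{claim}\label{unbounded}
The function $D$ is unbounded.
\end{claim}
\begin{proof}(of Claim \ref{unbounded})
For $s<1$ let $c_s(x)\in G$ be the image of $m_{K_s(x)}$. Then $c_s$ is homotopic to $c_0=g$. Suppose $D$ is bounded. There are $s_0<1$ and a nonempty open $U\subset K$ such that $\diam c_{s_0}(U)<1/10$ and $D(K_{s_0}(x))>\sup D-1/10$ for $x\in U$. If $s$ is close to $1$, every $K_s(x)$ meets $U$. Then $\diam c_s(K)\le1/5$ by (\ref{growth}), so $c_s$ is inessential, a contradiction.
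\end{proof}

Suppose the set $O$ in the theorem is not meager in $K$. By (F4) we may assume that $W$ is hereditarily indecomposable. For $y\in O$ choose a surjection $f_y:W\to X$ with $f_y(w)=y$. Choose $\eta>0$ so that $g$ sends $\eta$-close points to $1/10$-close points. The space of maps $W\to X$ is separable. So there is $O'\subset O$, whose closure contains a nonempty open set $U\subset K$, such that the maps $f_y$, $y\in O'$, are pairwise $\eta$-close. We show that for $y,y'\in O'$ and proper subcontinua $L\ni y$, $L'\ni y'$ of $K$,
\begin{equation}\label{compare}
|e(y,L)-e(y',L')|\le|D(L)-D(L')|+1 .
\end{equation}
The components of $w$ in $f_y^{-1}(L)$ and $f_{y'}^{-1}(L')$ are nested. Say the first one, $W_1$, is the smaller. Then $f_y(W_1)=L$ by (F1), and $L''=f_{y'}(W_1)\subset L'$. On $W_1$ the maps $gf_y$ and $gf_{y'}$ have $1/10$-close lifts. Thus $D(L'')$ and $e(y',L'')$ are within $1/5$ of $D(L)$ and $e(y,L)$, and (\ref{compare}) follows from (\ref{growth}).

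By continuity, (\ref{compare}) holds for all $y,y'\in U$. Taking $L=L'$, we see that $d(g_L(y),m_L)$ varies by at most $1$ over $y\in L\cap U$. Let $V$ be a nonempty open set with closure in $U$. As $g$ is inessential on $K\setminus V$, there is a bound $R$ for $D$ on the continua in $K\setminus V$. If $D(L)>R$, boundary bumping shows that each point of $g_L(L)$ is within $R$ of $g_L(L\cap U)$. Hence $D(L)/2\le2R+1$, contrary to Claim \ref{unbounded}. So $O$ is meager.

If a continuously homogeneous continuum $W$ mapped onto $X$, we would have $O=K$. The Cantor set is obtained as in \cite[Section 5]{Bor}. Indeed, the pairs $(x,f(x))\in K\times K$, with $f$ a self-surjection of $X$, form an analytic set with meager vertical sections. This set is meager by the Kuratowski--Ulam theorem. Mycielski's theorem then gives a Cantor set in $K$ no two distinct points of which form such a pair \cite[8.41, 19.1]{Kechris}.
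\end{proof}

\section{Continuous products}\label{products}
A \emph{continuous product}, or simply a \emph{product}, is a compact metric space $N$ with metrizable quotients $N[s,t]$, $0\le s\le t\le T$, such that:
\begin{itemize}
\item $N[0,T]=N$, and $N[s,t]$ is a point exactly when $s=t$;
\item for $r\le s\le t$ the quotient maps identify $N[r,t]$ with $N[r,s]\times N[s,t]$;
\item the point $x*_ty$ that agrees with $x$ in $N[0,t]$ and with $y$ in $N[t,T]$ depends continuously on $(x,t,y)$.
\end{itemize}
We think of $t$ as time, and we shift and rescale time intervals freely. Each \emph{piece} $N[s,t]$ is a product. So is the \emph{concatenation} $N\cdot N'$, which is $N\times N'$ with the time interval of $N'$ placed after that of $N$.

The set $K=[x]_t=\{x*_ty:y\in N\}$ is a \emph{cylinder}, and $\theta K=t$ is its \emph{time}. The path $t\mapsto x*_ty$ joins $y$ to $x$, so $N$ and its cylinders are continua. Cylinders that meet are nested. They form a compact family $\cQ(N)\subset C(N)$, on which $\theta$ is continuous. For $K=[x]_t$ put
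$$K*y=x*_ty,\qquad K\langle y,s\rangle=[K*y]_{\max(s,t)} .$$
Both operations are continuous in all their variables.

A \emph{morphism} of products is a surjective map that sends cylinders onto cylinders. A map $f$ from a continuum to a product is \emph{cylindrical} if it sends every subcontinuum onto a cylinder. In that case every cylinder $L\subset f(K)$ is the image of a subcontinuum of $K$, which can be chosen to contain any given point of $K\cap f^{-1}(L)$. To see this, follow $\theta f$ along an order arc from that point to $K$.

\begin{example}
Let $S$ be the space of maximal chains of closed subintervals of $[0,1]$, with the Hausdorff metric. A chain is determined by the left endpoint $\ell(t)$ of its member of length $1-t$. Here $\ell$ can be any nondecreasing $1$-Lipschitz function on $[0,1]$ with $\ell(0)=0$. Letting $S[s,t]$ record the increments of $\ell$ on $[s,t]$ makes $S$ a product. A nondegenerate finite concatenation of pieces of $S$ is a rescaled copy of $S$.

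Write $c(\sigma)$ for the point common to all intervals of the chain $\sigma$. A cylinder $\Sigma\subset S$ consists of all chains that extend a given chain running from $[0,1]$ down to the interval $c(\Sigma)$. In particular, a homeomorphism of $[0,1]$ induces a bijection of $S$ that permutes the cylinders.
\end{example}

\begin{lemma}\label{chains}
Let $M$ be a hereditarily indecomposable continuum, $\Sigma$ a cylinder of $S$, and $u$ a map of $M$ onto $c(\Sigma)$. For $z\in M$ let $\sigma(z)$ consist of the chain defining $\Sigma$ and the intervals $u(K)$, $z\in K\in C(M)$. Then $\sigma$ is a cylindrical map of $M$ onto $\Sigma$ with $c\sigma=u$, and it is constant on every continuum on which $u$ is constant. If $M$ ranges over a level of a hereditarily indecomposable continuum $Z$, with $\Sigma$ continuous in $M$ and $u$ continuous on $Z$, then $\sigma$ is continuous on $Z$.
\end{lemma}
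\begin{proof}
The continuity statements follow from the continuity of $Z_s(z)$. For $K\in C(M)$, the set $\sigma(K)$ lies in a cylinder $\Sigma_K$ with $c(\Sigma_K)=u(K)$, and $\Sigma_M=\Sigma$. Given intervals $u(K)\supset J_1\supset\dots\supset J_k$, (F2) yields continua $K\supset K_1\supset\dots\supset K_k$ with $u(K_i)=J_i$. For $z\in K_k$ the chain $\sigma(z)$ contains all the $J_i$. So $\sigma(K)$ is dense in $\Sigma_K$, and hence equal to it.
\end{proof}

\begin{example}
We construct the product $\Omega$. Let $V=[0,1]\times[-1,1]$ and $e=1/100$. For $w\in\R^3$ let $\gamma_w$ be the piecewise linear function with values
$$0,\ \cos w_1,\ \sin w_1,\ \cos w_2,\ \sin w_2,\ \cos w_3,\ \sin w_3,\ 0$$
at $0,1/7,\dots,1$. Put $\Gamma(w,s)=(s,\gamma_w(s))\in V$. This is $1$-Lipschitz in $w$ and has the following property.
\begin{itemize}
\item[($*$)] If $1\le|w-w'|\le2$, there is a homeomorphism $\varphi$ of $[0,1]$ such that $|\Gamma(w,s)-\Gamma(w',\varphi(s))|\ge e$ for all $s$.
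\end{itemize}
Indeed, $1/\sqrt3\le|w_i-w_i'|\le2$ for some $i$, so $|\gamma_w(s_0)-\gamma_{w'}(s_0)|>1/3$ for some $s_0\in(0,1)$. Let $\varphi$ be decreasing and fix $s_0$. Then $s_0$ lies between $s$ and $\varphi(s)$. The functions $\gamma_w,\gamma_{w'}$ are $14$-Lipschitz. So if $|s-\varphi(s)|<e$, the second coordinates differ by at least $1/3-14e>e$.

Choose a finite list of planes through $0\in\R^3$ such that every vector of length at most $1$ has orthogonal projection of length at most $e/12$ on one of them. Repeat the list $18/e^2$ times to get planes $\Pi_1,\dots,\Pi_m$. Let $A_i:\R^2\to\Pi_i$ be a linear isometry multiplied by $1/3$. Let $\Omega$ be the set of families $(u_\nu,\sigma_\nu)\in V\times S$, indexed by the finite words $\nu$ in $1,\dots,m$, such that
\begin{equation}\label{gate}
u_\nu=\Gamma\Big(\sum_{i=1}^mA_iu_{\nu i},\ c(\sigma_\nu)\Big)\quad\text{for all }\nu .
\end{equation}
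This set is compact. It is nonempty because any finitely many of the equations can be solved. Deleting the first letter of the words identifies $\Omega$ with $\Omega^m\times S$. We write $u=u_\emptyset$.

Give the empty word the time interval $I_\emptyset=[0,1]$. Divide each $I_\nu$ into $m+1$ equal closed intervals. The first $m$ are $I_{\nu1},\dots,I_{\nu m}$, and the last is the time interval of $\sigma_\nu$. Let $\Omega[s,t]$ record the $u_\nu$ with $I_\nu\subset[s,t]$, and the parts of all the $\sigma_\nu$ that fall in $[s,t]$.

The words $\nu$ for which $s$ is interior to $I_\nu$ lie along one branch. Once all other coordinates are given, (\ref{gate}) has exactly one solution along this branch, by the contraction principle, since $u_\nu$ is $1/3$-Lipschitz in each $u_{\nu i}$. The same is true for each final segment of the branch. This gives $\Omega[r,t]=\Omega[r,s]\times\Omega[s,t]$.

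Finally, we check that $x*_ty$ is continuous at a given $(x_0,t_0,y_0)$. Its coordinates $\sigma_\nu$ are continuous. Let $o_k$ be the sum of the oscillations at $(x_0,t_0,y_0)$ of its coordinates $u_\nu$ with $|\nu|=k$. Only words with $t_0\in I_\nu$ contribute, so $o_k\le2\diam V$. By (\ref{gate}), $o_k\le o_{k+1}/3$. Hence all the $o_k$ vanish, and $\Omega$ is a product.
\end{example}

\begin{proposition}\label{omega}
No continuous image of an arc-like continuum has a cylindrical map onto $\Omega$.
\end{proposition}
\begin{proof}
Call a cylinder a \emph{$k$-cylinder} if its time is not interior to any $I_\nu$ with $|\nu|=k$.

\begin{claim}\label{evade}
For each $k\ge0$ there is a bijection $\Phi_k$ of $\Omega$, not necessarily continuous, that permutes the $k$-cylinders and satisfies $|u(\Phi_k(x))-u(x)|\ge e$ for all $x$.
\end{claim}
\begin{proof}(of Claim \ref{evade})
The $0$-cylinders are $\Omega$ and its points. Partition $\Omega$ into four sets according to the quarter of $[0,1]$ that contains $c(\sigma_\emptyset)$. Each has cardinality $2^{\aleph_0}$. Let $\Phi_0$ exchange the first with the third, and the second with the fourth.

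Given $\Phi_k$, we define $\Phi_{k+1}(x_1,\dots,x_m,\sigma)=(x_1',\dots,x_m',\sigma')$ one coordinate at a time. Put
$$d_i=\sum_{j\le i}A_j(u(x_j')-u(x_j)),\qquad d_0=0 .$$
If $|d_{i-1}|<1$ and the projection of $d_{i-1}$ on $\Pi_i$ has length at most $e/12$, let $x_i'=\Phi_k(x_i)$. Otherwise let $x_i'=x_i$. In the first case $v=d_i-d_{i-1}$ lies in $\Pi_i$ and $e/3\le|v|<1$, so
$$|d_i|^2\ge|d_{i-1}|^2+|v|^2-e|v|/6\ge|d_{i-1}|^2+e^2/18 .$$
The first case occurs in every repetition of the list of planes until $|d_i|$ reaches $1$. Thus $1\le|d_m|\le2$. Choose $\varphi$ by ($*$) for $w=\sum A_iu(x_i)$ and $w'=\sum A_iu(x_i')$, and let $\sigma'=\varphi(\sigma)$. The required inequality follows from (\ref{gate}).

Each coordinate is transformed by a bijection that depends only on the earlier coordinates. This bijection permutes the $k$-cylinders of $\Omega$ or, for the last coordinate, the cylinders of $S$. Hence $\Phi_{k+1}$ is a bijection that permutes the $(k+1)$-cylinders.
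\end{proof}

Let $\cR\subset\cQ(\Omega)\times\cQ(\Omega)$ be the closed set of limits of sequences $(K_j,\Phi_{k_j}(K_j))$, where $K_j$ is a $k_j$-cylinder and $k_j\to\infty$. Suppose such a sequence tends to $(K,L)$, and $[x]_t\subset K$. There are $t_j\ge\theta K_j$ tending to $t$ such that $K_j'=[K_j*x]_{t_j}$ is a $k_j$-cylinder. Then $K_j'\to[x]_t$, and every limit point of $\Phi_{k_j}(K_j')$ is contained in $L$. The same argument applies to the inverse bijections, so $\cR$ is hereditary. It contains $(\Omega,\Omega)$, and by Claim \ref{evade} it contains no pair $(\{x\},\{x\})$.

If the proposition failed, composition would give a cylindrical map $f$ of an arc-like continuum $P$ onto $\Omega$. The pairs $(K,L)\in C(P)\times C(P)$ with $(f(K),f(L))\in\cR$ would then form a hereditary family contradicting Lemma \ref{fixed}.
\end{proof}

\section{Cuts}\label{cuts}
Let $N$ be a product and $0\le t<T$. An \emph{extension at time $t$} is a map
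$$p:N'=N[0,t]\cdot H\cdot N[t,T]\to N$$
of one of the two kinds below. We call $H$ the \emph{slot}, write points of $N'$ as $(y,\sigma,x)$, and keep the original time labels on the last factor.
\begin{itemize}
\item In an \emph{insertion}, $H=\Omega$ and $p(y,\sigma,x)=(y,x)$.
\item In a \emph{cut}, $H=S$, and we are given a \emph{target} $a\in N$ and a map $h:N[0,t]\to\R$. We put
$$\chi=h(y)+2c(\sigma)-1,\qquad \tau(v)=t+(T-t)\max(0,1-v),\qquad p(y,\sigma,x)=(y,\ a*_{\tau(|\chi|)}x).$$
\end{itemize}
So a cut overwrites $x$ by $a$ up to time $\tau(|\chi|)$. Nothing is overwritten if $|\chi|\ge1$, and all of $x$ is overwritten if $\chi=0$.

Extensions are morphisms. This is clear for insertions. For a cut, let $K$ be a cylinder of $N'$. If its time precedes the slot, then $p(K)$ is the corresponding cylinder of $N$, because for every $y$ some $\sigma$ gives $|\chi|\ge1$. If its time is in the slot, then $p(K)=[(y,a)]_{\tau(v)}$ with $v=\max_K|\chi|$. If its time is a moment $s$ of the last factor, then $p(K)$ is a cylinder of time $\max(s,\tau(|\chi|))$.

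\begin{proposition}\label{crooked}
For every product $N$ and $\epsilon>0$ there is a finite composition of cuts $p:N'\to N$ such that the image of every subcontinuum of $N'$ is within $2\epsilon$ of a cylinder.
\end{proposition}
\begin{proof}
For a cylinder $K$ and a finite set $B\subset N$ define the \emph{star}
$$\St(K,B)=\{K\langle b,s\rangle:b\in B,\ 0\le s\le T\}\subset\cQ(N).$$
It depends continuously on $K$.

\begin{claim}\label{star}
Given $B$ and $\alpha>0$, there is $\beta>0$ such that the following hold for every continuum $\cA\subset\cQ(N)$ lying in the $\beta$-neighborhood of some $\St(K,B)$:
\begin{itemize}
\item[(a)] $\bigcup\cA$ is within $\alpha$ of a cylinder;
\item[(b)] if $\theta$ varies by less than $\beta$ on $\cA$, then $\diam\cA<\alpha$.
\end{itemize}
\end{claim}
\begin{proof}(of Claim \ref{star})
By compactness it suffices to show that a continuum $\cA\subset\St(K,B)$ has a largest member. Let $s$ be the minimum of $\theta$ on $\cA$, and send each member of $\cA$ to the cylinder of time $s$ that contains it. This map is continuous and has finite range, so it is constant.
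\end{proof}

Since $K*x=x$ for $x\in K$, we can fix a finite $B\subset N$ and $\alpha>0$ such that
\begin{equation}\label{net}
\text{if $x\in K\in\cQ(N)$, then some $b\in B$ has $d(L*b,x)<\epsilon$ whenever $d(L,K)<\alpha$.}
\end{equation}
Stars are taken with respect to $B$ unless we say otherwise. By Claim \ref{star}(a) we may decrease $\alpha$ so that the union of any continuum in the $2\alpha$-neighborhood of a star is within $\epsilon$ of a cylinder. Fix $\Delta\in(0,\alpha)$ such that cylinders less than $\Delta$ apart have stars less than $\alpha$ apart.

We make the cuts in order of time. A \emph{stage at time $t$} is a product $Y\cdot N[t,T]$, obtained from $N$ by cuts, whose map to $N$ has the form $(y,x)\mapsto\kappa(y)*x$, where $\kappa:Y\to\cQ(N)$ is continuous and $\theta\kappa\ge t$. Two operations produce new stages.
\begin{itemize}
\item A cut at the end of $Y$, with target $b$, replaces $Y$ by $Y\cdot S$ and $\kappa$ by $\kappa\langle b,\tau(|\chi|)\rangle$.
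\item \emph{Advancing} to time $t'>t$ only regroups the factors. It replaces $Y$ by $Y\cdot N[t,t']$ and $\kappa$ by $\kappa\langle x,t'\rangle$.
\end{itemize}
Functions on $Y$ are regarded as functions on all later stages. For $\delta\le\Delta$, a map $g:Y\to\R$ is a \emph{$\delta$-gauge} if every continuum $A\subset Y$ on which $g$ varies by at most $1$ satisfies
\begin{equation}\label{gauge}
\diam\kappa(A)<\delta\qquad\text{or}\qquad\diam\textstyle\bigcup\kappa(A)<\Delta .
\end{equation}
The first diameter is taken in $\cQ(N)$ and the second in $N$. In either case $\diam\kappa(A)<\Delta$. The continua that violate (\ref{gauge}) form a compact family. So if (\ref{gauge}) holds whenever $g$ is constant on $A$, then a large multiple of $g$ is a $\delta$-gauge.

\begin{claim}\label{step}
There is $\lambda>0$ with the following property. If $t<t'<\min(T,t+\lambda)$ and $0<\delta'\le\Delta$, then for some $\delta\in(0,\Delta]$ every stage $(Y,\kappa)$ at time $t$ with a $\delta$-gauge $g$ can be continued to a stage $(Y',\kappa')$ at time $t'$ with a $\delta'$-gauge, so that:
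\begin{itemize}
\item[(i)] at each point of $Y'$, $\kappa'$ is within $\alpha$ of $\St(\kappa,B)$;
\item[(ii)] if $g$ varies by $1$ on a continuum $A\subset Y'$ and $b\in B$, then $\kappa'=\{\kappa*b\}$ at some point of $A$.
\end{itemize}
\end{claim}
\begin{proof}(of Claim \ref{step})
Let $\beta$ correspond to $B$ and $\Delta/2$ in Claim \ref{star}. Choose $\lambda$ so that nested cylinders whose times differ by at most $2\lambda$ have stars within $\min(\alpha,\beta/2)$. Let $0<\eta<\min(\lambda,1/(|B|+3))$. Below, $o(1)$ denotes quantities that tend to $0$ with $\delta$ and $\eta$, independently of the stage and of $g$. The new stage is built in three steps.

First, for each integer $i$ with $i\eta\in g(Y)$, make a cut with $h=10(g/\eta-i)$ and target $b_i$, where $b_i$ runs cyclically through $B$. This cut overwrites something only in the zone $|g-i\eta|<\eta/5$. Its function $\chi$ vanishes somewhere on every continuum that crosses this zone. The zones are disjoint. So $\kappa$ becomes $\kappa_1=\kappa\langle b,\tau_1\rangle$, where $\tau_1$ is the largest of the times $\tau(|\chi|)$ and $b=b_i$ in the $i$-th zone. Outside the zones $\tau_1=t$ and $b\in B$ is arbitrary. Later operations do not change one-point cylinders, so (ii) holds. Moreover,
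\begin{equation}\label{zone}
\text{$\tau_1$ takes the value $T$ on every continuum on which $g$ varies by at least $2\eta$.}
\end{equation}

Second, advance to time $t'$. This turns $\kappa_1$ into a function $\kappa_2$. Outside the compact set $R=\{\theta\kappa_2=t'\}$ we have $\kappa_2=\kappa_1$.

Third, cover $R$ by finitely many open sets $U_l$, on each of which $\kappa_2$ varies by less than $\eta$ and $\theta\kappa_2<t'+\eta$. Choose closed sets $V_l\subset U_l$ that cover $R$, and fix $a\in B$. For each $l$ make a cut with target $a$, with $h=2$ on $V_l$ and $h=-2$ outside $U_l$. Its function $\chi_l$ is at least $1$ over $V_l$ and at most $-1$ outside $U_l$. Let $\tau_2$ be the largest of $t'$ and the times $\tau(|\chi_l|)$. The resulting stage has $\kappa'=\kappa_2\langle a,\tau_2\rangle$, and
\begin{equation}\label{collar}
\tau_2>t'\quad\text{implies}\quad\theta\kappa_2<t'+\eta .
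\end{equation}

If $\tau_2=t'$ and $\tau_1\ge t'$, then $\kappa'=\kappa_1\in\St(\kappa,B)$. Otherwise $\theta\kappa_2-\theta\kappa\le2\lambda$, while $\kappa_2\subset\kappa$ and $\kappa'\in\St(\kappa_2,B)$. This proves (i), even with $\min(\alpha,\beta/2)$ in place of $\alpha$.

It remains to find a gauge. Put $\vartheta=\max(\tau_1,\tau_2)$ and $g'=g+\vartheta$. Let $A\subset Y'$ be a continuum on which $g'$ is constant. Either $\vartheta\ge T-3\eta$ on all of $A$, or $\vartheta<T$ on all of $A$. Indeed, otherwise (F2) would give a subcontinuum on which $\vartheta$ has range $[T-3\eta,T-\eta]$, contrary to (\ref{zone}). In both cases $g$ and $\vartheta$ vary by at most $3\eta$ on $A$; in the second case this follows from (\ref{zone}).

Thus (\ref{gauge}) holds for $\kappa$ on $A$. Its second alternative passes to $\kappa'$, because $\kappa'\subset\kappa$. So assume $\diam\kappa(A)<\delta$. Then $\theta\kappa'=\max(\theta\kappa,\vartheta)$ varies by $o(1)$ on $A$.

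Suppose $\vartheta\ge T-3\eta$ on $A$. The continuum $\kappa'(A)$ lies within $\beta/2+o(1)$ of a single star, so $\diam\kappa'(A)<\Delta/2$ by Claim \ref{star}(b). Its members have diameter $o(1)$. Hence $\diam\bigcup\kappa'(A)<\Delta$ when $\delta$ and $\eta$ are small.

Suppose $\vartheta<T$ on $A$. Then each $\chi_l$ has constant sign on $A$. If some $\chi_l$ is positive, then $A$ lies over $U_l$, and $\kappa'(A)$ lies within $o(1)$ of a single star. If all are negative, then no point of $A$ lies over $R$. At points of $A$ with $\tau_2=t'$ we then have $\kappa'=\kappa_1\in\St(\kappa,B)$. At the other points, $s=\theta\kappa_1$ lies in $(t',t'+\eta)$ by (\ref{collar}), and
$$\kappa'=\kappa\langle b*_sa,\ \max(s,\tau_2)\rangle\quad\text{for some }b\in B .$$
So, whatever the signs, $\kappa'(A)$ lies within $o(1)$ of a single star with respect to the fixed finite set $B\cup\{b*_{t'}a:b\in B\}$. By Claim \ref{star}(b), $\diam\kappa'(A)<\delta'$ when $\delta$ and $\eta$ are small. Therefore a multiple of $g'$ is a $\delta'$-gauge, and Claim \ref{step} is proved.
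\end{proof}

Choose $0=t_0<\dots<t_n<T$, $n\ge1$, with gaps less than $\lambda$, so that cylinders of time at least $t_n$ have diameter less than $\epsilon$. Put $\delta_n=\Delta$ and choose $\delta_{n-1},\dots,\delta_0$ successively by Claim \ref{step}. Start with $N$ itself, for which $Y_0$ is a point and $g_0=0$. We obtain stages $(Y_j,\kappa_j)$ at the times $t_j$, with $\delta_j$-gauges $g_j$. Let $N'=Y_n\cdot N[t_n,T]$.

Let $A\subset N'$ be a continuum. Let $j\ge1$ be the first index such that $g_j$ varies by more than $1$ on $A$, or $j=n$ if there is none. Then $\diam\kappa_{j-1}(A)<\Delta$, so by (i) the continuum $\kappa_j(A)$ lies within $2\alpha$ of a star. Hence $E=\bigcup\kappa_j(A)$ is within $\epsilon$ of a cylinder.

We have $p(A)\subset E$, so it remains to show that $p(A)$ is $\epsilon$-dense in $E$. For $j=n$ this follows from the choice of $t_n$. Let $j<n$, $y\in A$ and $x\in\kappa_j(y)$. Take a continuum $A'$ with $y\in A'\subset A$ on which $g_j$ varies by exactly $1$. Then $\diam\kappa_j(A')<\alpha$. By (ii) and (\ref{net}), some point of $p(A')$ is within $\epsilon$ of $x$. This proves Proposition \ref{crooked}.
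\end{proof}

\section{A criterion for continuous homogeneity}\label{criterion}
In the lemmas of this section, $Z$ is a nondegenerate hereditarily indecomposable continuum. We say that $Z$ is \emph{$N$-rich}, for a product $N$, if for every level $\cD$ and every $\epsilon>0$ there is a map $\xi:Z\to N$ such that, for each $M\in\cD$:
\begin{itemize}
\item $\xi|M$ is a cylindrical map onto $N$;
\item $\xi$ is constant on every continuum $K\subset M$ with $d(K,M)\ge\epsilon$.
\end{itemize}
We shall show that a rich continuum maps onto an inverse limit of extensions, with a prescribed value at a prescribed point. Two preliminary lemmas are needed. Given a cylindrical map $f:Z\to N$, an \emph{$f$-level} is a level on no member of which $f$ is constant.

\begin{lemma}\label{stop}
For every product $N$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $f:Z\to N$ be cylindrical and let $\cD$ be an $f$-level. Let $\gamma:\cD\times[0,1]\to\cQ(N)$ be continuous and nonincreasing in the second variable, with $d(\gamma(M,0),f(M))<\delta$ for all $M$. Then there are an $f$-level $\cE$ refining $\cD$ and a map $r:Z\to[0,1]$, constant on members of $\cE$, such that for all $M\in\cD$:
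\begin{itemize}
\item[(a)] $r(M)=[0,1]$;
\item[(b)] $d(\gamma(M,r(L)),f(L))<\epsilon$ whenever $M\supset L\in\cE$;
\item[(c)] $r(z)=1$ whenever $z\in M$ and $\gamma(M,1)=\{f(z)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $o\in N$. Put $a_M=f(M)*(\gamma(M,1)*o)\in f(M)$, $t_M=\theta f(M)$, and
$$\lambda(M,r)=(1-\delta)\min\{T,\ t_M+\theta\gamma(M,r)-\theta\gamma(M,0)\}+\delta\big(t_M+r(T-t_M)/2\big).$$
As a function of $r$, this increases strictly from $t_M$ to a number less than $T$. If $\delta$ is small, depending only on $N$ and $\epsilon$, then $\tilde\gamma(M,r)=[a_M]_{\lambda(M,r)}$ is within $\epsilon/2$ of $\gamma(M,r)$. Let $\Lambda_M=\{\tilde\gamma(M,r):0\le r\le1\}$, an arc of cylinders starting at $f(M)$.

For a nondegenerate continuum $K\subset M\in\cD$ and a positive integer $k$, put
$$\Psi_k(K)=k\max_{K\subset K'\subset M}\operatorname{dist}(f(K'),\Lambda_M)+\frac1k\Big(\frac{\mu(M)}{\mu(K)}-1\Big),$$
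where $K'$ ranges over continua. This function is continuous and vanishes at $M$. It increases strictly as $K$ shrinks, and tends to infinity as $\mu(K)\to0$. So $\cE_k=\{\Psi_k=1\}$ is a level refining $\cD$. For $M\supset L\in\cE_k$ define $r_k(L)$ by
$$\lambda(M,r_k(L))=\min\{\theta f(L),\lambda(M,1)\}.$$
Since $f(L)$ is within $1/k$ of $\Lambda_M$, we have $d(f(L),\tilde\gamma(M,r_k(L)))\to0$ uniformly as $k\to\infty$. In particular $\cE_k$ is an $f$-level for large $k$.

Suppose $a_M\in f(L)$ and $r_k(L)<1$. Then $f(K')\in\Lambda_M$ whenever $L\subset K'\subset M$, so $\mu(L)=\mu(M)/(k+1)$. For large $k$ this forces $\theta f(L)>\max\lambda$, a contradiction. Thus, for large $k$, $r_k=1$ on $M\cap f^{-1}(a_M)$ for all $M$. This set is nonempty, and it contains the points in (c).

Given $r>0$, by compactness there is $\beta>0$ such that each $f(M)$ has a point at distance more than $\beta$ from $\tilde\gamma(M,r)$. For large $k$ we have $r_k<r$ at the preimages of this point in $M$. So $\min_Mr_k\to0$ uniformly in $M$. Now take $k$ large, put $\cE=\cE_k$, and rescale $r_k$ affinely on each $M$ so that its range is $[0,1]$.
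\end{proof}

\begin{lemma}\label{sign}
Let $\cD$ be a level, and let $W(M)\subset\R$ be a compact interval, possibly degenerate, that depends continuously on $M\in\cD$. Let $v:Z\to\R$ be a map with $v(M)=\{|s|:s\in W(M)\}$ for all $M$, and let $\eta>0$. Then there is a map $w:Z\to\R$ such that $\big||w|-v\big|\le\eta$ and $d(w(M),W(M))\le3\eta$ for all $M$, and $w$ is constant on every continuum on which $v$ is constant.
\end{lemma}
\begin{proof}
Write $W(M)=[-\beta,\alpha]$, where $\alpha$ and $\beta$ depend on $M$, and put $E=\{v\ge\eta\}$. Call a continuum $K\subset M$
\begin{itemize}
\item a \emph{positive witness} if $\alpha\le\beta+\eta$ and $v(K)=[0,\alpha-2\eta]$;
\item a \emph{negative witness} if $\beta\le\alpha+\eta$ and $v(K)=[\eta/2,\beta]$.
\end{itemize}
A point of $E$ is \emph{positive} if it satisfies $v\ge\beta+\eta$ or lies in a positive witness. It is \emph{negative} if it satisfies $v\ge\alpha+\eta$ or lies in a negative witness. Both sets of points are closed.

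We check that no component $H$ of $E$ has points of both kinds. If $H$ is a union of members of $\cD$, their intervals miss $(-\eta,\eta)$, so by connectedness they all lie on one side of $0$. On the right side there are no negative points, and on the left no positive ones. Otherwise $H$ lies in one member $M$. Since $v\le\max(\alpha,\beta)$, the inequalities $v\ge\beta+\eta$ and $v\ge\alpha+\eta$ cannot both occur in $M$. A witness is not contained in $E$, so it contains $H$ if it meets $H$. A positive witness has no point with $v\ge\alpha+\eta$, and a negative witness has none with $v\ge\beta+\eta$. Finally, witnesses of opposite signs are disjoint, because their images under $v$ are not nested.

By (F5), $E$ splits into disjoint closed sets $E_+$ and $E_-$ containing the positive and the negative points, respectively. Put $w=\pm(v-\eta)$ on $E_\pm$ and $w=0$ outside $E$. Only the assertion about $w(M)$ needs proof.

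If $\beta<0$, then $M\cap E\subset E_+$. If $\alpha<0$, then $M\cap E\subset E_-$. The assertion is clear in these cases. If $\alpha,\beta\ge0$, then $0\in w(M)\subset W(M)$. When $\alpha\ge3\eta$, the continuum $M$ has a positive point with $v\ge\alpha-2\eta$. Indeed, if $\alpha\ge\beta+\eta$ take a point with $v=\alpha$, and otherwise use a positive witness, which exists by (F2). Similarly, when $\beta\ge3\eta$ there is a negative point with $v=\beta$. Hence $d(w(M),W(M))\le3\eta$.
\end{proof}

\begin{proposition}\label{lift}
Let $p:N'\to N$ be an extension, let $Z$ be $N'$-rich, and let $f:Z\to N$ be a cylindrical surjection. Suppose $p(y')=f(z_0)$ and $\epsilon>0$. Then there is a cylindrical surjection $f':Z\to N'$ with $f'(z_0)=y'$ and $d(pf',f)<\epsilon$.
\end{proposition}
\begin{proof}
A \emph{plan} is an $f$-level $\cD$ with a map $\kappa:\cD\to\cQ(N')$ such that, for every continuum $K$ that is a union of members of $\cD$, the set $\bigcup_{M\subset K}\kappa(M)$ is a cylinder, equal to $N'$ when $K=Z$. Its \emph{error} is $\max_Md(p(\kappa(M)),f(M))$.

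We construct a plan with arbitrarily small error and then refine it. In each refinement, the new cylinders assigned within an old member $M$ have union $\kappa(M)$. So the condition on $K$ needs checking only for $K\subset M$. The new error will be as small as we wish, provided the old error is small enough.

\emph{Step 1: a first plan.} Let $t$ be the time of the extension and $0<\eta<T-t$. The continua $M$ with $\theta f(M)-\eta\mu(M)=t$ form an $f$-level, with $t<\theta f(M)\le t+\eta$. On each such $M$, the $N[0,t]$-coordinate of $f$ has a constant value $y(M)$. Put $\kappa(M)=\{y(M)\}\times H\times N[t,T]$. This is a plan, and its error tends to $0$ with $\eta$.

\emph{Step 2: the value at $z_0$.} Let $K(M,r)$, $0\le r\le1$, be the arc of cylinders that decreases from $\kappa(M)$ to the point $\kappa(M)*y'$, parametrized affinely by time. Apply Lemma \ref{stop} to $\gamma(M,r)=p(K(M,r))$, and assign $K(M,r(L))$ to each new member $L\subset M$. Over a continuum in $M$ that is a union of new members, these cylinders have union $K(M,\min r)$. So we have a plan. If $z_0\in M$, then $\kappa(M)*y'=y'$. By Lemma \ref{stop}(c), the new member containing $z_0$ is assigned $\{y'\}$. This remains true under refinement.

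\emph{Step 3: the slot coordinate.} This step is omitted for an insertion. Suppose $p$ is a cut, and let $(\cD,\kappa)$ be the plan from Step 2. The $N[0,t]$-coordinate is constant on $\kappa(M)$, and we again denote it by $y(M)$. Put $W(M)=\chi(\kappa(M))$. For $v$ in the interval $\{|s|:s\in W(M)\}$ put
$$G(M,v)=p\big(\{x\in\kappa(M):|\chi(x)|=v\}\big).$$
If the time of $\kappa(M)$ is in the slot, then $G(M,v)=[(y(M),a)]_{\tau(v)}$. If it is at or after the end of the slot, then $W(M)$ is a point and $G(M,v)=p(\kappa(M))$. So $G$ is continuous, and it decreases from $p(\kappa(M))$ as $v$ runs affinely from its largest to its smallest value.

Lemma \ref{stop} gives an $f$-level $\cE$ refining $\cD$ and a map $v:Z\to\R$, constant on members of $\cE$, such that $v(M)=\{|s|:s\in W(M)\}$ and $f(L)$ is close to $G(M,v(L))$ for $M\supset L\in\cE$. Take $w$ from Lemma \ref{sign}, with $\eta$ small. It is constant on members of $\cE$.

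To make the range of $w$ exact, apply Lemma \ref{stop} to $\cE$ and the constant paths $\gamma(L,r)=f(L)$. We get a finer $f$-level $\cF$ and a map $r$, constant on members of $\cF$, with $r(L)=[0,1]$ for $L\in\cE$. Moreover $f(L')$ is as close to $f(L)$ as we wish for $L\supset L'\in\cF$. For $z\in M$ let $\hat w(z)$ be the point of $W(M)$ nearest to $w(z)+3\eta(2r(z)-1)$. Then $\hat w$ is continuous and constant on members of $\cF$, and
$$\hat w(M)=W(M),\qquad \big||\hat w|-v\big|\le10\eta .$$

On each $M$ apply Lemma \ref{chains} to the projection of $\kappa(M)$ to the slot and to the function $(\hat w-h(y(M))+1)/2$. This gives a map $\sigma:Z\to S$, constant on members of $\cF$. To $L'\in\cF$ with $L'\subset M$ assign the cylinder of those points of $\kappa(M)$ whose slot coordinate is $\sigma(L')$. By Lemma \ref{chains} this is a plan. The image under $p$ of the assigned cylinder is $G(M,|\hat w(L')|)$, so the error is small.

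\emph{Step 4: the lift.} Let $(\cD,\kappa)$ be the last plan. For small $\eta>0$ put
$$s(M)=\min\big\{T,\ \eta+\max\{\theta f(M),\theta p(\kappa(M))\}\big\}.$$
Regard $s(M)>t$ as a moment of the last factor of $N'$. The cylinder $\kappa(M)$ imposes no condition after $s(M)$. For a cut, the slot coordinate is constant on $\kappa(M)$, so on $\kappa(M)$ the map $p$ overwrites nothing after $s(M)$.

The difference $s(M)-\theta f(M)$ has a positive minimum on $\cD$. By richness there is $\xi:Z\to N'$ that maps each $M$ cylindrically onto $N'$ and is constant on the continua $K\subset M$ with $\theta f(K)\ge s(M)$. For $z\in M$ let $f'(z)$ agree with $\kappa(M)*\xi(z)$ up to the moment $s(M)$, and with $f(z)$ afterwards. Then $f'$ is continuous.

Let $K\subset M$ be a continuum. If $\theta f(K)\ge s(M)$, then $\xi|K$ is constant and $f'(K)$ is a cylinder. Otherwise $K$ is a union of continua $K'$ with $\theta f(K')=s(M)$. On each of them $\xi$ is constant, and $f$ takes all possible values after $s(M)$. So $f'(K)$ consists of all points that agree up to $s(M)$ with a point of the cylinder $\kappa(M)*\xi(K)$. This set is a cylinder, and $f'(M)=\kappa(M)$. Since $\kappa$ is a plan, $f'$ is a cylindrical surjection. By Step 2, $f'(z_0)=y'$.

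Finally, let $z\in M$. The point $pf'(z)$ lies in $p(\kappa(M))$, so it is close to some $x\in f(M)$. Also $s(M)$ is close to $\theta f(M)$. By uniform continuity,
$$pf'(z)=pf'(z)*_{s(M)}f(z)\quad\text{is within $\epsilon$ of}\quad x*_{\theta f(M)}f(z)=f(z),$$
provided $\eta$ and the error are small enough.
\end{proof}

\begin{lemma}[Surjection Criterion]\label{onto}
Let $Y=\varprojlim(N_n,p_n)$, where the $N_n$ are nondegenerate products and each $p_n$ is an extension or an identity. Suppose $Z$ is $N_n$-rich for all $n$. Then for all $z_0\in Z$ and $y\in Y$ there is a map of $Z$ onto $Y$ that sends $z_0$ to $y$.
\end{lemma}
\begin{proof}
Write $y=(y_n)$. Richness for the level $\{Z\}$ gives a cylindrical surjection $f:Z\to N_0$. Lemma \ref{stop}, with $\gamma(Z,r)=[f(z_0)]_{rT}$, gives a level $\cE$ and a map $r$ onto $[0,1]$ that is constant on members of $\cE$ and has $r(z_0)=1$. Take $\xi:Z\to N_0$ from richness for $\cE$. Then $f_0(z)=y_0*_{r(z)T}\xi(z)$ defines a cylindrical surjection with $f_0(z_0)=y_0$.

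Proposition \ref{lift} gives cylindrical surjections $f_n:Z\to N_n$ with $f_n(z_0)=y_n$. We choose the errors so small that, for each $j$, the compositions $Z\to N_n\to N_j$ converge uniformly as $n\to\infty$. The limits are surjective, commute with the bonding maps, and send $z_0$ to $y_j$. They define the required map.
\end{proof}

We can now construct the examples.

\begin{proof}(of Theorem \ref{main})
We define products $N_n=B_n\cdot S_n$ and extensions $p_n:N_{n+1}\to N_n$, starting from $B_0=\Omega$ and $S_0=S$. A slot added strictly before the end of $B_n$ becomes part of $B_{n+1}$, and any other slot becomes part of $S_{n+1}$. The construction proceeds in rounds. Round $k$, starting from $N_n$, has two parts.
\begin{itemize}
\item[(1)] Choose $\omega>0$ so small that nested cylinders of $N_n$ whose times differ by at most $4\omega$ have images within $1/k$ of each other in every $N_j$, $j\le n$. Insert a copy of $\Omega$ at each time $t_i=i\omega$ strictly before the end of $B_n$. Call the result $N_{n'}$.
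\item[(2)] Apply Proposition \ref{crooked} to $N_{n'}$, so that every subcontinuum of the new product has its image in each $N_j$, $j\le n'$, within $1/k$ of a cylinder.
\end{itemize}
Let $Y=\varprojlim(N_n,p_n)$. By (2), all the projections $Y\to N_n$ are cylindrical. If two subcontinua of $Y$ meet, their projections are nested for every $n$, and in the same direction for infinitely many $n$. So $Y$ is hereditarily indecomposable.

The $B_n$-coordinate of $p_n(x)$ depends only on the $B_{n+1}$-coordinate of $x$. We thus get a continuum $Z=\varprojlim B_n$ and a surjection $\pi:Y\to Z$. The fibers of $\pi$ are inverse limits of the continua $S_n$, so $\pi$ is monotone. Hence $Z$ is hereditarily indecomposable, and its projections onto the $B_n$ are cylindrical. Write $K_n$ for the projection of $K\in C(Z)$ to $B_n$.

\begin{claim}\label{rich}
$Z$ is $\Omega$-rich, and $N_n$-rich for every $n$.
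\end{claim}
\begin{proof}(of Claim \ref{rich})
Let $\cD$ be a level. We may assume that $2\epsilon<\diam M$ for all $M\in\cD$. Take $n,n',\omega$ from a late round. If $K\subset M\in\cD$ and $d(K,M)\ge\epsilon$, then $\theta K_n>\theta M_n+4\omega$ by (1). This applies to one-point sets $K$, so more than $4\omega$ of the time interval of $B_n$ remains after $\theta M_n$.

Let $\lambda_i(M)$ be the point of $[0,1]$ nearest to $(t_i-\theta M_n)/\omega$. These numbers go monotonically from $0$ to $1$ as $i$ increases. For $z\in M$ let $\xi(z)\in\Omega$ agree on $[\lambda_{i-1}(M),\lambda_i(M)]$ with the coordinate of $z_{n'}$ in the copy of $\Omega$ inserted at $t_i$. Then $\xi$ is continuous. Only copies with $\theta M_n<t_i<\theta M_n+2\omega$ are used. They come after the time of $M_{n'}$, and before the time of $K_{n'}$ for every $K$ as above. Hence $\xi|M$ is a cylindrical map onto $\Omega$, and $\xi|K$ is constant. So $Z$ is $\Omega$-rich.

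Each $N_n$ is a finite concatenation of pieces of $\Omega$, since $S$ is such a piece. The product $\Omega$ contains arbitrarily many copies of itself on nonoverlapping time intervals. Keeping a suitable piece of each and forgetting everything else gives a morphism $\Omega\to N_n$. Composing $\xi$ with it shows that $Z$ is $N_n$-rich.
\end{proof}

\begin{claim}\label{fiber}
Some fiber $F$ of $\pi$ is a nondegenerate continuous image of the pseudo-arc.
\end{claim}
\begin{proof}(of Claim \ref{fiber})
Choose $z=(z_n)\in Z$ inductively. Whenever a slot is added to $B_n$, keep the old coordinates of $z_n$ and add a slot coordinate, which for a cut is chosen with $|\chi|\ge1$. Then $F=\pi^{-1}(z)$ is an inverse limit of the products $S_n$ whose bonding maps are cuts or identities. In particular $F$ is nondegenerate. Each $S_n$ is a copy of $S$, so by Lemma \ref{onto} it suffices to show that the pseudo-arc $P$ is $S$-rich.

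Let $\cD$ be a level of $P$ and $\epsilon>0$. The continua $L\subset M\in\cD$ with $\mu(L)=(1-\eta)\mu(M)$ form a level $\cE$. For small $\eta>0$, every continuum $K\subset M$ with $d(K,M)\ge\epsilon$ lies in a member of $\cE$. The quotient $P/\cE$ is arc-like by (F3), and the images in it of the members of $\cD$ have diameters bounded away from $0$. So some map $P\to[0,1]$ is constant on the members of $\cE$ and on no member of $\cD$. Rescale it affinely on each $M\in\cD$ to have range $[0,1]$, and apply Lemma \ref{chains}.
\end{proof}

Let $X$ be obtained from $Y$ by collapsing a fiber of $\pi$ other than $F$ to a point $x_*$. By (F3), $X$ is a hereditarily indecomposable continuum. The map $\pi$ induces a surjection $X\to Z$. Given $x_1,x_2\in X$, consider
$$X\longrightarrow Z\longrightarrow Y\longrightarrow X ,$$
where the outer maps are the quotient maps. By Claim \ref{rich} and Lemma \ref{onto}, the middle map can be chosen to be a surjection that sends the image of $x_1$ to a preimage of $x_2$. Thus $X$ is continuously homogeneous. The compositions $Z\to Y\to Z$ show the same for $Z$.

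Every nondegenerate subcontinuum $L$ of $Z$ belongs to the level $\{\mu=\mu(L)\}$. By Claim \ref{rich} it has a cylindrical map onto $\Omega$, so by Proposition \ref{omega} it is not a continuous image of the pseudo-arc. In particular, $Z$ contains no pseudo-arc.

A nondegenerate subcontinuum of $X$ containing $x_*$ has nondegenerate image in $Z$. Hence it is not a continuous image of the pseudo-arc either. By Claim \ref{fiber}, no homeomorphism of $X$ sends a point of $F$ to $x_*$. Therefore $X$ is not homogeneous.
\end{proof}

By Theorem \ref{tree}, both $X$ and $Z$ are tree-like. We distinguished two points of $X$ by the subcontinua through them, and this argument does not apply to $Z$.

\begin{question}
Is the continuum $Z$ homogeneous?
\end{question}

A positive answer would give a nondegenerate homogeneous tree-like continuum other than the pseudo-arc; see \cite[Question 1]{HO}. We also leave open the planar case of Lewis' problem.

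\begin{question}
Is every nondegenerate continuously homogeneous hereditarily indecomposable plane continuum a pseudo-arc?
\end{question}

\end{document}
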